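\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=red]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newcommand{\ff}{\mathcal{F}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\g}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\yy}{\mathcal{Y}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\bb}{\mathcal{B}}
\newcommand{\aaaa}{\mathfrak{A}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\AK}{\mathrm{AK}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}

\title{The Hajnal--Rothschild problem in the linear range}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\maketitle
\begin{abstract}
For $n\ge Cs(k-t)$, where $C$ is an absolute constant, we describe the largest families of $k$-subsets of $[n]$ that contain no $s+1$ sets with all pairwise intersections smaller than $t$. They are unions of $s$ of the families from the Ahlswede--Khachatrian theorem, of at most two consecutive types. This solves the problem of Hajnal and Rothschild (1973) in a range that is best possible up to the value of $C$, and confirms in this range a guess of Frankl and Kupavskii (2025) about the types. The proof is based on the iterated spread approximations of Kupavskii (2024), which we carry out around arbitrary centres in the Hamming cube.
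\end{abstract}

\section{Introduction}
We write $[n]$ for $\{1,\ldots,n\}$ and $\binom{[n]}k$ for the collection of its $k$-element subsets. A family $\ff\subset\binom{[n]}k$ is {\it $t$-intersecting} if $|A\cap B|\ge t$ for all $A,B\in \ff$. Erd\H os, Ko and Rado \cite{EKR} proved that for $n>n_0(k,t)$ no such family is larger than a {\it $t$-star}, which consists of all $k$-sets containing a given $t$-set. By the work of Frankl \cite{F1} and Wilson \cite{W}, this is true as soon as $n\ge (t+1)(k-t+1)$. For smaller $n$ one needs more examples. For $0\le i\le k-t$, let $\aaaa_i$ be the collection of all families
$$\Big\{A\in\binom{[n]}k: |A\cap X|\ge t+i\Big\},\qquad\text{where } X\subset[n],\ |X|=t+2i.$$
These are the {\it Frankl families}, and we call $X$ the {\it centre} of the family. Let $\AK(n,k,t)$ be the largest size of a Frankl family. The Complete Intersection Theorem of Ahlswede and Khachatrian \cite{AK}, conjectured in \cite{F1}, says that no $t$-intersecting family is larger than $\AK(n,k,t)$.

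A second classical line of research concerns families with no $s+1$ pairwise disjoint sets. Erd\H os \cite{E} showed that for $n>n_0(k,s)$ the largest of them is a union of $s$ $1$-stars, and his Matching Conjecture predicts the answer for all $n$. Frankl \cite{F4} proved that the union of stars is optimal for $n\ge(2s+1)k-s$, so that a bound linear in $sk$ suffices. Better constants for large $s$ were obtained by Frankl and Kupavskii \cite{FK1} and, for fixed $k$, in the recent preprints \cite{CLZ,CSW}.

In 1973, Hajnal and Rothschild \cite{HR} considered the common generalization of the two questions. Let $\nu(\ff,t)$ be the largest number of sets in $\ff$ with all pairwise intersections smaller than $t$. How large can $\ff\subset\binom{[n]}k$ be if $\nu(\ff,t)\le s$? By the pigeonhole principle, any union of $s$ Frankl families satisfies this condition. Hajnal and Rothschild showed that a union of $s$ $t$-stars is optimal when $n$ is very large, roughly $n\ge k^{t^2}s^t$. For other work on the problem, see \cite{PR,CLuZ}. One difficulty is that the extremal examples are not shifted, while shifting is the main tool for both $s=1$ and $t=1$.

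The strongest result that we know of is due to Frankl and Kupavskii \cite{FK2}. They proved that the largest family is a union of $s$ Frankl families, provided that
\begin{equation}\label{eqfk}
n>2k+Cs(k-t)\log_2^4n\qquad\text{and}\qquad n>2k+t^{4/5}s^{1/5}(k-t)(\log n)^{O(1)}.
\end{equation}
They also guessed that an optimal union only uses two consecutive collections $\aaaa_j,\aaaa_{j+1}$. In this paper we remove the second condition in \eqref{eqfk}, remove the logarithms and the term $2k$ from the first, and confirm the guess in the resulting range.

\begin{thm}\label{thmmain}
There is an absolute constant $C$ such that the following holds. Let $s\ge1$, $k>t\ge 1$, $n>2k-t$ and $n\ge Cs(k-t)$. Let $\ff\subset\binom{[n]}k$ be a largest family with $\nu(\ff,t)\le s$. Then, for some $j$, it is a union of $s$ families from $\aaaa_j\cup\aaaa_{j+1}$. Moreover, if $k\le n/2$, then
\begin{itemize}
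\item[(i)] for $k<2t$ we have $|\ff|=s\cdot\AK(n,k,t)$;
\item[(ii)] for $k\ge 2t$ the maximum is attained by such a union with pairwise disjoint centres.
\end{itemize}
\end{thm}

The cases $k=t$ and $n\le 2k-t$ are trivial. The assumption $k\le n/2$ costs nothing: taking complements replaces $(k,t)$ by $(n-k,n-2k+t)$, preserves $k-t$, and turns $\aaaa_i$ into $\aaaa_{k-t-i}$. In contrast to \eqref{eqfk}, the theorem allows $k-t$ to be linear in $n$, with $t$ arbitrary. The optimal index $j$ may then be linear in $n$ as well.

The condition $n\ge Cs(k-t)$ is sharp up to the constant. Indeed, take any $k>t$ and $s>t$, and put $n=(s+1)(k-t+1)+t-2$. The family $\ff$ of all $k$-sets containing $[t-1]$ has $\nu(\ff,t)\le s$, and
$$|\ff|=\frac{n-t+1}{k-t+1}\binom{n-t}{k-t}>s\binom{n-t}{k-t}=s\cdot \AK(n,k,t).$$
Our value of $C$ is very large, and we say nothing about smaller $n$. A solution for all $n$ would include the full Matching Conjecture.

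We deduce Theorem~\ref{thmmain} from a structural statement about arbitrary families.

\begin{thm}\label{thmstab}
For every $\epsilon\in(0,1/2)$ there is $C=C(\epsilon)$ such that the following holds. Let $s\ge1$, $k>t\ge 1$, $n>2k-t$ and $n\ge Cs(k-t)$. If $\ff\subset\binom{[n]}k$ satisfies $\nu(\ff,t)\le s$, then there is a union $\uu$ of $\ell\le s$ Frankl families such that
$$|\ff\setminus\uu|\le\begin{cases}\epsilon(s-\ell)\,\AK(n,k,t)&\text{if }\ell<s,\\ \epsilon\,|\uu\setminus\ff|&\text{if }\ell=s.\end{cases}$$
\end{thm}

The method of spread approximations is due to Kupavskii and Zakharov \cite{KuZa}, and grew out of the work of Alweiss, Lovett, Wu and Zhang \cite{Alw} on sunflowers. The idea that drives our proof comes from Kupavskii's paper on $t$-intersecting permutations \cite{Kup}. A rough spread approximation keeps a weak form of the intersection property. This is enough to locate a dense piece of the family, and dense pieces can be collected into a better approximation. The idea was turned into an iterative procedure in \cite{FK2}, and was developed further by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}.

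We change this scheme in three ways. First, a piece is not required to contain a kernel: it lies on a Hamming sphere with an arbitrary centre. Frankl families are Hamming balls, a point of view familiar from Kleitman's diameter theorem \cite{Kl}, and so all of them look alike to the argument. Second, we avoid the spread lemma and its logarithmic loss. We use a single round of the fragment argument from \cite{Alw,FKNP,PP}, and bound the size of the fragment in terms of the density of the piece. Third, the peeling procedure of \cite{KuZa,Kup} is replaced by a Cauchy--Schwarz argument on triples of centres, which loses only one factor of $s$.

\section{Proof of Theorems~\ref{thmmain} and~\ref{thmstab}}
Fix $\epsilon,n,k,t,s$ and $\ff$ as in Theorem~\ref{thmstab}. Put $r=k-t$, so that $1\le r<\min\{k,n-k\}$. For $A,B\subset[n]$ let $d(A,B)=|A\sd B|$. Two $k$-sets share fewer than $t$ elements if and only if $d(A,B)>2r$, and in this case we call them {\it far}. For $X\subset[n]$ put
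\begin{align*}
\s(X,j):=&\ \Big\{A\in\tbinom{[n]}k: d(A,X)=j\Big\},\\
\bb(X,j):=&\ \Big\{A\in\tbinom{[n]}k: d(A,X)\le j\Big\},\\
v_j:=&\ \max_X|\s(X,j)|,\qquad v:=v_r.
\end{align*}
The Frankl family with centre $X$ is $\bb(X,r)$. Conversely, if $\s(X,r)\neq\emptyset$, then $\bb(X,r)$ is a Frankl family.

The {\it petal} of $A\in\s(X,j)$ is the set $A\sd X$. We call $X$ and $[n]\setminus X$ the two {\it sides}. The petals of a non-empty sphere are exactly the sets that have a certain number $z_D$ of elements on each side $D$.

We choose $L$ large in terms of $\epsilon$, and then $C$ large in terms of $L$. Put
$$\lambda=\ln L,\qquad \delta=L^{-1/2},\qquad R=\frac n{Lr},\qquad N=\Big\lfloor \frac R{1000}\Big\rfloor.$$
Since $R\ge Cs/L$, we may assume that $R/s$ exceeds any given function of $L$. The constants in $O(\cdot)$ are absolute.

\subsection{Sketch of the proof} Call a centre heavy if $\ff$ has at least $\delta v$ sets on the sphere of radius $r$ around it. First, we split $[n]$ into $N$ random cells and show that many cells contain a petal of $\ff$ around each heavy centre. It follows that there are at most $s$ heavy centres. The balls around them form $\uu$.

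Second, we decompose $\ff$, or a part of it, into pieces that lie on spheres and have spread petals. A reasonably dense piece has a petal that almost fits into a given cell. If two random pieces usually had distant centres, then this would give $s+1$ pairwise far sets. So the centres are often close.

Third, we show that close centres cluster. If the pieces have weight at least $e^{-m}$, then we obtain a new piece whose weight is roughly $e^{-m/4}$. Repeating this, we find a very dense piece in every large subfamily of $\ff$.

Finally, we apply this to $\ff\setminus\uu$. If $\ell<s$ and this family is large, then it has a new heavy centre, which is absurd. If $\ell=s$, then its densest piece forces $\ff$ to miss many sets of $\uu$.

\subsection{Preliminaries} We will repeatedly use the identity
\begin{equation}\label{eqthree}
|E\sd P\sd Q|=|E|+|P|+|Q|-2Z,
\end{equation}
where $Z$ is the number of elements that lie in at least two of the sets $E,P,Q$. Let us first see how fast the spheres grow.

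\begin{lem}\label{lemgrowth}
We have $v_{j+1}\ge \frac{LR}6v_j$ for $0\le j\le r$, and $v_{j+1}\le LRv_j$ for $j\ge r$.
\end{lem}
\begin{proof}
Each set from $\s(X,j+1)$ lies on $j+1$ of the spheres $\s(X\sd\{u\},j)$, $u\in[n]$. Thus $v_{j+1}\le nv_j/(j+1)$, which gives the second claim.

Let $j\le r$ and $|\s(X,j)|=v_j$. Suppose that the petals have $x$ elements in $X$ and $y$ elements outside, so that $v_j=\binom{|X|}x\binom{n-|X|}y$. Since $|X|=k+x-y$ and $x+y<\min\{k,n-k\}$, we have $|X|>2x$ and $n-|X|>2y$. Increase the radius by one, and add an element to $X$ or delete an element from $X$. The size of the sphere is multiplied by
$$\frac{|X|+1}{x+1}\Big(1-\frac y{n-|X|}\Big)\qquad\text{or}\qquad\frac{n-|X|+1}{y+1}\Big(1-\frac x{|X|}\Big),$$
respectively. One of these factors is at least $\frac12\cdot\frac{n+2}{j+2}\ge\frac n{6r}$.
\end{proof}

In particular, writing $\AK$ for $\AK(n,k,t)$, we have
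\begin{equation}\label{eqsizes}
\sum_{j<r}v_j\le \frac v{10},\qquad v\le\AK\le 2v,\qquad \binom nk\ge v_{r+1}\ge 2s\cdot\AK.
\end{equation}

Recall that a family of sets is {\it $R$-spread} if every set $I$ is contained in at most an $R^{-|I|}$-fraction of its members. The {\it weight} of a family $\h\subset\s(X,j)$ is $|\h|R^{r-j}/v$. For $\g\subset\binom{[n]}k$, let $M(\g)$ be the largest weight of $\g\cap\s(X,j)$ over all $X$ and $j$.

A {\it piece} of $\g$ is a non-empty family $\h\subset\g\cap\s(X,j)$ whose petals form an $R$-spread family. The centre $X$ and the radius $j$ are regarded as a part of the piece. Its {\it depth} is $a=r-j$, and its {\it deficiency} is $\ln(|\s(X,j)|/|\h|)$. We call $\h$ an {\it $m$-piece} if its weight is at least $e^{-m}$, and we call it {\it $h$-regular} if its depth and deficiency are both at most $h$.

\begin{obs}\label{obspiece}
\begin{itemize}
\item[(i)] Every non-empty family $\g$ has a piece of weight $M(\g)$.
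\item[(ii)] A piece of depth $a\ge0$ has weight at most $(6/L)^a$. An $m$-piece of depth $a$ has deficiency at most $m+\lambda\max\{0,-a\}$.
\item[(iii)] For every piece and each side $D$ we have $z_D\le |D|/R$.
\end{itemize}
\end{obs}
\begin{proof}
(i) Take $\h=\g\cap\s(X,j)$ of maximum weight. The sets from $\h$ whose petal contains $I$ lie on $\s(X\sd I,j-|I|)$. By maximality, there are at most $R^{-|I|}|\h|$ of them.

(ii) By Lemma~\ref{lemgrowth}, $v_{r-a}R^a/v$ is at most $(6/L)^a$ for $a\ge0$ and at most $L^{-a}$ for $a<0$.

(iii) Each element of $D$ lies in at most a $1/R$-fraction of the petals. Sum this over $D$.
\end{proof}

The only external result that we need is Frankl's random walk bound.\footnote{Shifting preserves the measure and the $\tau$-intersection property. Every member $B$ of a shifted $\tau$-intersecting family satisfies $|B\cap[i]|-|[i]\setminus B|\ge\tau$ for some $i$. A walk that steps up with probability $p$ reaches the height $\tau$ with probability $(p/(1-p))^\tau$.} A {\it $p$-random} subset contains each element independently with probability $p$.

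\begin{thm}[\cite{F1,F2}, see also \cite{FT}]\label{thmwalk}
Let $0<p<1/2$, let $\tau\ge 1$ be an integer, and let $\yy$ be a $\tau$-intersecting family of subsets of a finite set $V$. Then a $p$-random subset of $V$ belongs to $\yy$ with probability at most $(p/(1-p))^\tau$.
\end{thm}

\begin{cor}\label{corwalk}
Let $V=D_1\sqcup D_2$, where $|D_i|\ge 16z_i$. Among the sets that have exactly $z_i$ elements in $D_i$ for $i=1,2$, a $\tau$-intersecting family $\yy$ makes up a fraction of at most $4\cdot3^{-\tau}$.
\end{cor}
\begin{proof}
Let $V'$ be a $\frac14$-random subset of $V$. By Chebyshev's inequality, $|V'\cap D_i|<z_i$ with probability at most $4/9$. So with probability at least $(5/9)^2>1/4$ the set $V'$ has a subset of the required shape. Choose such a subset at random. By symmetry, it is uniformly distributed among all sets of this shape. It remains to apply Theorem~\ref{thmwalk} to the up-closure of $\yy$.
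\end{proof}

\subsection{Heavy centres and random cells} Put each element of $[n]$ into one of the {\it cells} $W_1,\ldots,W_N$, uniformly and independently. We call a cell $W$ {\it light} for a set $E$ if $|W\cap E|\le|E|/8$. For any $E$, all but at most $7$ cells are light.

We call $X$ {\it heavy} if $|\ff\cap\s(X,r)|\ge\delta v$. A petal $Q$ of this sphere is {\it missing} if $X\sd Q\notin\ff$. Let $\omega(X)\le1-\delta$ be the proportion of missing petals. A cell $W$ is {\it good} for $X$ if
\begin{itemize}
\item[(G1)] $|W\cap D|\ge\sqrt L\,z_D$ for both sides $D$;
\item[(G2)] among the petals contained in $W$, the proportion of missing ones is at most $\omega(X)/(1-\delta/2)$.
\end{itemize}
The bound in (G2) is smaller than $1$ and is at most $2\omega(X)$. In particular, a good cell contains a petal that is not missing. The next lemma is a second moment estimate of the kind used in \cite{FK1}.

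\begin{lem}\label{lemgood}
A heavy centre $X$ has at least $\delta N/8$ good cells with probability at least $1-\frac1{10(s+1)}$.
\end{lem}
\begin{proof}
Take a side $D$ with $z_D\ge 1$ and an element $u\in D$. The sets from $\s(X,r)$ whose petal contains $u$ make up a $z_D/|D|$-fraction of this sphere, and they lie on $\s(X\sd\{u\},r-1)$. Hence $z_D/|D|\le v_{r-1}/(\delta v)\le 6/(\sqrt LR)$. The mean of $|W\cap D|$ is thus at least $100\sqrt L\,z_D$, and by Chebyshev's inequality (G1) holds with probability at least $1/2$.

Condition on the sizes $|W\cap D|$, assuming (G1). The expected proportion in (G2) is $\omega(X)$, so (G2) holds with probability at least $\delta/2$ by Markov's inequality. Therefore a given cell is good with probability $\beta\ge\delta/4$.

Let $f(W)$ be the indicator that $W$ is good. Expand $f$ in the orthonormal basis $\chi_I=\prod_{u\in I}\chi_u$, where $\chi_u(W)=(N\cdot 1_{u\in W}-1)/\sqrt{N-1}$. Since $\E\chi_u(W_1)\chi_u(W_2)=-1/(N-1)$, the covariance of $f(W_1)$ and $f(W_2)$ equals
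$$\sum_{I\ne\emptyset}\Big(\frac{-1}{N-1}\Big)^{|I|}\hat f(I)^2\le\frac\beta{N-1}.$$
So the number of good cells has mean $\beta N$ and variance at most $2\beta N$. It is below $\beta N/2$ with probability at most $32/(\delta N)\le\frac1{10(s+1)}$.
\end{proof}

\begin{lem}\label{lemheavy}
There are at most $s$ heavy centres.
\end{lem}
\begin{proof}
Suppose that $X_1,\ldots,X_{s+1}$ are distinct and heavy. Fix a partition in which each of them has at least $\delta N/8>8s$ good cells. Choose distinct cells, one for each $X_i$, so that the $i$-th cell is good for $X_i$ and light for all the sets $X_i\sd X_l$. This can be done greedily, since at most $8s$ cells are excluded at each step. In the $i$-th cell take a petal $Q_i$ with $X_i\sd Q_i\in\ff$. For $i\ne l$, identity \eqref{eqthree} gives
\begin{equation}\label{eqheavyfar}
d(X_i\sd Q_i,X_l\sd Q_l)\ge 2r+\tfrac12|X_i\sd X_l|>2r.
\end{equation}
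This contradicts $\nu(\ff,t)\le s$.
\end{proof}

From now on, $X_1,\ldots,X_\ell$ are all the heavy centres, and
$$\uu:=\bigcup_{i=1}^\ell\bb(X_i,r),\qquad w_0:=s+1-\ell\ge1.$$
A partition into cells is {\it typical} if every $X_i$ has at least $\delta N/8$ good cells. This happens with probability at least $9/10$.

We say that a $k$-set $A$ is {\it $h$-placed} in a cell $W$ if there is a centre $X$ for which the petal $P=A\sd X$ satisfies
\begin{equation}\label{eqplaced}
|P|\ge r-h,\qquad |P\setminus W|\le 2h,\qquad |P\cap(X\sd X_i)|\le\tfrac18|X\sd X_i|\ \text{ for all }i\in[\ell].
\end{equation}
The next lemma describes what prevents us from extending a collection of placed sets by one set from each heavy ball.

\begin{lem}\label{lemcomplete}
Fix a typical partition. Suppose that $w_0$ pairwise far sets from $\ff\setminus\uu$ are $h$-placed in distinct cells. Then
\begin{itemize}
\item[(i)] $hw_0>R/L$;
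\item[(ii)] if $\ell=s$, then $|\uu\setminus\ff|\ge\frac12\delta v\, e^{-24h/\sqrt L}$.
\end{itemize}
\end{lem}
\begin{proof}
For $i=1,\ldots,\ell$ in turn, we choose a cell $W^{(i)}$ that is good for $X_i$ and a petal $Q_i\subset W^{(i)}$ with $B_i:=X_i\sd Q_i\in\ff$. We require $W^{(i)}$ to differ from the cells of the given sets and from the cells chosen earlier. We also require it to be light for $X_i\sd X$ whenever $X$ is another heavy centre or the centre of a given set. This excludes at most $8s$ cells. By \eqref{eqheavyfar}, the sets $B_i$ are pairwise far. We get a contradiction if they are also far from all the given sets.

Let $A=X\sd P$ be a given set, placed in $W$. Put $T=P\setminus W$ and $E=X\sd X_i$. If $|E|>10h$, then \eqref{eqthree} and \eqref{eqplaced} yield
$$d(A,B_i)\ge |E|+(r-h)+r-2\big(\tfrac18|E|+\tfrac18|E|+2h\big)>2r,$$
whatever $Q_i$ is. Otherwise we say that $A$ is {\it near} $X_i$. In that case $|E\cup T|\le 12h$, and $Q_i$ can meet $A\sd X_i=E\sd P$ only inside $E\cup T$. Since $A\notin\uu$, we have $d(A,X_i)=r+2y$ for an integer $y\ge1$. Thus $A$ and $B_i$ are far if and only if
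\begin{equation}\label{eqneed}
|Q_i\cap(A\sd X_i)|<y.
\end{equation}

(i) Suppose that $hw_0\le R/L$. Require in addition that $W^{(i)}$ is disjoint from $E\cup T$ for each given set near $X_i$. In total, at most $8s+12R/L<\delta N/8$ cells are excluded. So the choice is possible, and \eqref{eqneed} holds for any $Q_i\subset W^{(i)}$. This is a contradiction.

(ii) Now there is only one given set $A$. Suppose that $2\omega(X_i)<e^{-24h/\sqrt L}$ for all $i$, and let $A$ be near $X_i$. The set $A\sd X_i$ has $z_D+y$ elements on each side $D$ of $X_i$. Call a side {\it critical} if $y\le 2z_D$. Let $J$ be the set of those elements of $(A\sd X_i)\cap(E\cup T)$ that lie on critical sides. A petal has fewer than $y/2$ elements on each non-critical side, so \eqref{eqneed} holds whenever $Q_i\cap J=\emptyset$.

We have $|J|\le12h$, and $|J\cap D|\le 3z_D$ for both sides. By (G1), the proportion of the petals in $W^{(i)}$ that avoid $J$ is at least
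$$\Big(1-\frac1{\sqrt L-3}\Big)^{|J|}\ge e^{-24h/\sqrt L}>2\omega(X_i).$$
By (G2), one of these petals is not missing. We take it as $Q_i$, and again reach a contradiction. Hence $2\omega(X_i)\ge e^{-24h/\sqrt L}$ for some $i$. The claim follows, since $|\s(X_i,r)|\ge\delta v$.
\end{proof}

\subsection{Far sets from a spread approximation} Put $\eta=2/N=O(1/R)$. Let $P'$ be the petal of a uniformly random member of a piece, chosen independently of the cells. By spreadness, for every set $I$ we have
\begin{equation}\label{eqspread}
\Pr[I\subset W_2\cup P'\mid W_1]\le\Big(\frac1{N-1}+\frac1R\Big)^{|I|}\le\eta^{|I|}.
\end{equation}
The following lemma is our substitute for the spread lemma.

\begin{lem}\label{lemfragment}
Let $h\ge6$, let $\h$ be an $h$-regular piece with centre $X$, and let $W$ be a cell. Choose $P'$ as above. With probability at least $9/10$, some member of $\h$ has a petal $P\subset W\cup P'$ that satisfies \eqref{eqplaced}.
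\end{lem}
\begin{proof}
The first condition in \eqref{eqplaced} holds for all petals. By \eqref{eqspread} and Markov's inequality, the third holds for all $P\subset W\cup P'$ with probability at least $1-8s\eta\ge0.99$.

Call a set $V$ {\it large} if $|V\cap D|\ge16z_D$ for both sides $D$. By Observation~\ref{obspiece}(iii), the mean of $|W\cap D|$ is at least $1000z_D$. By Chebyshev's inequality, $W$ is large with probability at least $0.99$.

Put $\tau=\lceil2h\rceil$. For $V\subset [n]$, let $\h_V$ be the family of those petals of members of $\h$ that are contained in $V$. Let $\yy_V$ consist of the sets from $\h_V$ that meet every set from $\h_V$ in at least $\tau$ elements. Clearly, $\yy_V$ is $\tau$-intersecting.

Let $Q$ be a uniformly random petal of the whole sphere, independent of $W$, and put $V=W\cup Q$. Given $V$, the petal $Q$ is uniform among the petals contained in $V$. By Corollary~\ref{corwalk},
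$$\Pr[V\text{ is large and }Q\in\yy_V]\le4\cdot3^{-\tau}.$$
The event $X\sd Q\in\h$ has probability at least $e^{-h}$. Conditioned on it, $(W,Q)$ is distributed as $(W,P')$. Thus the probability that $W$ is large and $P'\in\yy_{W\cup P'}$ is at most $4e^h3^{-2h}<0.01$.

If $P'\notin\yy_{W\cup P'}$, then some $P\in\h_{W\cup P'}$ has $|P\cap P'|<2h$. Since $P\setminus W\subset P\cap P'$, this is the second condition in \eqref{eqplaced}.
\end{proof}

For two pieces with centres $X,X'$ and depths $a,a'$, define their {\it gap} as
$$\xi(\h,\h'):=\tfrac12\big(d(X,X')-a-a'\big).$$
It is an integer, since the distance between any two $k$-sets is even. The {\it energy} of a probability distribution on pieces is
$$\Phi:=\E R^{-\xi(\h,\h')},$$
where $\h,\h'$ are drawn from it independently.

\begin{lem}\label{lemsample}
There is an absolute constant $c>0$ such that the following holds. Let $h\ge6$ and $1\le w\le s+1$. Suppose that a distribution on $h$-regular pieces has energy
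$$\Phi\le\frac c{w\,h\,R^{h/\sqrt R}}.$$
Then, with probability at least $2/3$, the union of the pieces contains $w$ pairwise far sets that are $h$-placed in distinct cells.
\end{lem}
\begin{proof}
For $i=1,\ldots,4w$, draw a piece $\h_i$ and the petal $P_i'$ of a uniformly random member of $\h_i$. All these draws are independent of each other and of the cells. Put $V_i=W_i\cup P_i'$. If there is a petal $P_i\subset V_i$ as in Lemma~\ref{lemfragment}, then choose one by a fixed rule, let $A_i\in\h_i$ be the corresponding set, and put $T_i=P_i\setminus W_i$. Otherwise, say that $i$ {\it fails} and put $T_i=\emptyset$. In both cases $T_i\subset P'_i$, $|T_i|\le2h$, and $T_i$ is determined by $\h_i,W_i,P_i'$.

Two indices {\it conflict} if neither fails and their sets are not far. We will show that $1$ and $2$ conflict with probability at most $1/(20w)$. This is enough. Indeed, the expected number of failures plus conflicts is then at most $0.4w+0.4w$. With probability at least $2/3$ this number is at most $3w$, and we delete one index for each failure and each conflict.

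Condition on $\h_1,\h_2$. Let $\xi$ be their gap, and suppose that $\xi\ge1$. Let $E$ be the symmetric difference of their centres, and put $b=|E|+2h\le2\xi+4h$. By \eqref{eqthree}, in a conflict at least $\xi$ elements lie in two or more of the sets $E,P_1,P_2$. Since $W_1\cap W_2=\emptyset$, each such element is counted by one of
$$Z_1:=|(E\cup T_1)\cap V_2|,\qquad Z_2:=|(E\cup T_2)\cap V_1|.$$
Conditioning on $W_i,P_i'$ and using \eqref{eqspread}, we get
\begin{equation}\label{eqmoments}
\E Z_i\le\eta b,\qquad\E Z_i(Z_i-1)\le(\eta b)^2.
\end{equation}
So the probability of a conflict is at most $2\eta b/\xi=O(h/R)$.

We claim that for $\xi\ge2$ this probability is $O((\eta b/\xi)^2)$. If $\xi\ge3$, then in a conflict one of the $Z_i$ is at least $\max\{2,\xi/2\}$, and the claim follows from \eqref{eqmoments}. Let $\xi=2$. By \eqref{eqmoments}, we only need to treat the conflicts with $Z_1=Z_2=1$. Here $Z_1$ and $Z_2$ count two different elements $u_1$ and $u_2$, and each of these lies in two or more of $E,P_1,P_2$.

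If $u_1\in E$, then $E\cap V_2\ne\emptyset$ and $Z_2\ge1$. The first event is determined by $W_2,P_2'$ and has probability at most $\eta b$. Given $W_2,P_2'$, the second has probability at most $\eta b$. The case $u_2\in E$ is symmetric.

Otherwise $u_1,u_2\in P_1\cap P_2$. Since $u_1$ is counted by $Z_1$ but not by $Z_2$, we have $u_1\in T_1\cap W_2$. Similarly, $u_2\in T_2\cap W_1$. Given the cells, the events $T_1\cap W_2\ne\emptyset$ and $T_2\cap W_1\neq\emptyset$ are independent. Let $\alpha_1,\alpha_2$ be their conditional probabilities. Put $p_u=\Pr[u\in T_1\mid W_1]$. Then $\sum_up_u\le2h$, and $p_u\le1/R$ because $T_1\subset P_1'$. Given $W_1$, the elements join $W_2$ independently, each with probability at most $\eta$. Hence
$$\E\alpha_1^2\le\E\Big(\sum_{u\in W_2}p_u\Big)^2\le(2h\eta)^2+2h\eta/R=O((\eta b)^2).$$
The same holds for $\alpha_2$, and so $\E\alpha_1\alpha_2=O((\eta b)^2)$. The claim is proved.

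Put $x=\lceil h/\sqrt R\rceil\ge 1$. For $\xi>x$, the claim bounds the probability of a conflict by $O(R^{-2}(1+h/\xi)^2)=O(1/R)$. Now average over $\h_1,\h_2$, using $\Pr[\xi\le y]\le R^y\Phi$. The probability of a conflict is at most
\begin{align*}
\Pr[\xi\le0]+O(h/R)\Pr[\xi\le x]+O(1/R)&\le O(hR^{x-1})\Phi+O(1/R)\\
&\le O(c/w)+O(1/R).
\end{align*}
This is at most $1/(20w)$ if $c$ is small, since $R/s$ is large.
\end{proof}

\begin{cor}\label{corregular}
For $m\ge1$, every $m$-piece of $\ff$ is $5\lambda m$-regular.
\end{cor}
\begin{proof}
By Observation~\ref{obspiece}(ii), the depth is at most $m$, and it is enough to show that the depth is at least $-m-3$. Suppose that it equals $-b$, where $b>m+3$. Then the piece is $h$-regular for $h=2\lambda b$. The distribution concentrated on this piece has energy $R^{-b}$, and
$$(s+1)\,h\,R^{h/\sqrt R}R^{-b}\le2\lambda b\,R^{1+b/4-b}\le2\lambda b\,R^{-b/2}\le c.$$
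Lemma~\ref{lemsample} gives $s+1$ pairwise far sets in $\ff$, a contradiction.
\end{proof}

The next corollary is the weak form of the condition $\nu(\ff,t)\le s$ that a spread approximation inherits.

\begin{cor}\label{corenergy}
Let $m\ge1$. The energy of a distribution on $m$-pieces satisfies
\begin{equation}\label{eqenergy}
\Phi\ge\frac{e^{-m/8}}{\lambda^2w}
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(i)] the pieces are contained in $\ff$, and $w=s+1$;
\item[(ii)] the pieces are contained in $\ff\setminus\uu$, $w=w_0$, and $m\le R/(5\lambda Lw_0)$.
\end{itemize}
\end{cor}
\begin{proof}
The pieces are $h$-regular for $h=5\lambda m$. We have $R^{h/\sqrt R}\le e^{m/16}$ and $h\le c\lambda^2e^{m/16}$. So if \eqref{eqenergy} is false, then Lemma~\ref{lemsample} applies. In case (i) this contradicts $\nu(\ff,t)\le s$. In case (ii) its conclusion holds for some typical partition, while $hw_0\le R/L$. This contradicts Lemma~\ref{lemcomplete}(i).
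\end{proof}

\subsection{Finding a dense piece of $\ff$} We now show that an approximation of large energy leads to a piece that is denser than the ones we started with.

\begin{lem}\label{lemcluster}
Let $m\ge1$ and $1\le w\le s+1$. Suppose that $\g$ has pairwise disjoint $m$-pieces whose union $\g_0$ contains at least half of $\g$. Choose a piece with probability proportional to its size. If this distribution satisfies \eqref{eqenergy}, then
$$M(\g)\ge\frac{e^{-m/4}}{\lambda^3}\cdot\frac{|\g|}{wv}.$$
\end{lem}
\begin{proof}
Put $\theta=M(\g)v/|\g_0|$. For every $Y\subset[n]$ and every integer $i$ we have $|\g\cap\bb(Y,r+i)|\le2M(\g)vR^i$. Thus a random piece $\h$ satisfies
\begin{equation}\label{eqball}
\Pr[\h\subset\bb(Y,r+i)]\le2\theta R^i.
\end{equation}
By Observation~\ref{obspiece}(ii), all depths are at most $a_0:=\lfloor m/\ln(L/6)\rfloor$. Hence all gaps are at least $-a_0$. Put $x=\lceil m/\ln R\rceil$, and let $\pi_y$ be the probability that two independent pieces have gap at most $y$.

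Fix an integer $y\le x$. Draw three independent pieces $\h,\h',\h''$, with centres $X,X',X''$ and depths $a,a',a''$. Consider the event that $\xi(\h,\h')\le y$ and $\xi(\h,\h'')\le y$. By the Cauchy--Schwarz inequality, its probability is at least $\pi_y^2$.

To bound it from above, condition on $\h',\h''$ and put $\xi=\xi(\h',\h'')$. Let $Y$ be the set of elements that lie in at least two of $X,X',X''$. If the event occurs, then
$$d(X,Y)=\tfrac12\big(d(X,X')+d(X,X'')-d(X',X'')\big)\le a+2y-\xi,$$
and therefore $\h\subset\bb(Y,r+2y-\xi)$. Also, the event can only occur if $d(X',X'')\le4(x+a_0)$. Since $X'\cap X''\subset Y\subset X'\cup X''$, this leaves at most $16^{x+a_0}$ possibilities for $Y$. Applying \eqref{eqball} and averaging over $\h',\h''$, we get
$$\pi_y^2\le2\cdot16^{x+a_0}\,\theta R^{2y}\,\Phi.$$
By \eqref{eqenergy}, we have $R^{-x-1}\le e^{-m}/R\le\Phi/2$. Consequently,
$$\frac\Phi2\le\sum_{y=-a_0}^x\pi_yR^{-y}\le(x+a_0+1)\,4^{x+a_0}\sqrt{2\theta\Phi}\le8^{x+a_0}\sqrt{2\theta\Phi}.$$
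As $L$ and $R$ are large, $64^{x+a_0}\le64e^{m/8}$. It follows that
$$\theta\ge\frac{\Phi}{8\cdot 64^{x+a_0}}\ge\frac{e^{-m/4}}{512\lambda^2w}.$$
It remains to use $M(\g)\ge\theta|\g|/(2v)$ and $\lambda\ge1024$.
\end{proof}

We iterate this improvement by considering a minimal counterexample.

\begin{thm}\label{thmdense}
Put $\gamma=\lambda^{-5}$.
\begin{itemize}
\item[(i)] Every $\g\subset\ff$ satisfies $M(\g)\ge\gamma\min\big\{1,\frac{|\g|}{(s+1)v}\big\}^2$.
\item[(ii)] Every $\g\subset\ff\setminus\uu$ satisfies $M(\g)\ge\gamma\min\big\{1,\frac{|\g|}{w_0v}\big\}^3$.
\end{itemize}
\end{thm}
\begin{proof}
We run the same argument twice: first for (i), with $(w,p)=(s+1,2)$, and then for (ii), with $(w,p)=(w_0,3)$. Let $\g$ be a counterexample of the smallest size. Put $\sigma=\min\{1,|\g|/(wv)\}$, and define $m\ge1$ by $e^{-m}=\gamma\sigma^p/8$. A family with one set has $M\ge1/v$, so $|\g|\ge2$.

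By minimality, every proper subfamily $\g'\subset\g$ with $|\g'|\ge|\g|/2$ has $M(\g')\ge\gamma(\sigma/2)^p\ge e^{-m}$. Since $M$ is monotone, also $M(\g)\ge e^{-m}$. Using Observation~\ref{obspiece}(i), we can therefore remove $m$-pieces from $\g$ one after another until at least half of $\g$ is covered.

Let us check that Corollary~\ref{corenergy} applies to these pieces. In (i) there is nothing to check. In (ii), put $\kappa=(s+1)/w_0\ge1$. By (i), we have $M(\g)\ge\gamma(\sigma/\kappa)^2$. As $\g$ is a counterexample, this forces $\sigma>\kappa^{-2}$. Thus
$$m\le6\ln\kappa+\ln(8/\gamma)\le\frac{\kappa R}{5\lambda L(s+1)}=\frac R{5\lambda Lw_0},$$
as required. Now Lemma~\ref{lemcluster} gives
$$M(\g)\ge\frac{\sigma}{\lambda^3}\Big(\frac{\gamma\sigma^p}8\Big)^{1/4}\ge\gamma\sigma^p,$$
where we used $1+p/4\le p$ and $\gamma^{-3/4}\ge2\lambda^3$. So $\g$ is not a counterexample.
\end{proof}

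\subsection{Proof of Theorem~\ref{thmstab}} The family $\uu$ is a union of $\ell\le s$ Frankl families. Put $\g=\ff\setminus\uu$ and assume that $\g\ne\emptyset$.

First, let $\ell<s$, and suppose that $|\g|>\epsilon(s-\ell)\AK\ge\epsilon w_0v/2$. By Theorem~\ref{thmdense}(ii) and Observation~\ref{obspiece}(i), $\g$ has a piece $\h$ of weight at least $\gamma(\epsilon/2)^3>\delta$. Its depth cannot be positive, because $6/L<\delta$. Its depth cannot be zero, since then its centre would be heavy and we would have $\h\subset\uu$. If its depth is negative, then the distribution concentrated on $\h$ has energy at most $1/R$. This contradicts Corollary~\ref{corenergy}(i) with $m=\lambda/2$, because $R/s$ is large in terms of $L$.

Next, let $\ell=s$, so that $w_0=1$. Put $\sigma=\min\{1,|\g|/((s+1)v)\}$, and define $m\ge1$ by $e^{-m}=\gamma\sigma^2$. By Theorem~\ref{thmdense}(i), $\g$ has an $m$-piece, and by Corollary~\ref{corregular} this piece is $h$-regular for $h=5\lambda m$. By Lemma~\ref{lemfragment}, there is a typical partition in which some member of $\g$ is $h$-placed. Lemma~\ref{lemcomplete} now gives
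$$m>\frac R{5\lambda L}\qquad\text{and}\qquad|\uu\setminus\ff|\ge\tfrac12\delta v\,e^{-120\lambda m/\sqrt L}\ge\tfrac12\delta v\,e^{-m/4}.$$
The first inequality shows that $\sigma<1$, that is, $|\g|=(s+1)v\gamma^{-1/2}e^{-m/2}$. Using $s+1\le R$, we conclude that
$$\frac{|\g|}{|\uu\setminus\ff|}\le\frac{2R}{\delta\sqrt\gamma}\,e^{-R/(20\lambda L)}\le\epsilon.$$
This proves Theorem~\ref{thmstab}.

\subsection{Proof of Theorem~\ref{thmmain}} Passing to complements if necessary, we assume that $k\le n/2$. Let $\ff$ be a largest family, and apply Theorem~\ref{thmstab} with $\epsilon=1/4$. Put $\beta=s\cdot\AK/\binom nk$. By \eqref{eqsizes}, $\beta\le1/2$. Averaging over the permutations of $[n]$, we obtain the following fact.
\begin{itemize}
\item[$(*)$] For any union of fewer than $s$ Frankl families, there is a Frankl family with at least $(1-\beta)\AK$ sets outside this union.
\end{itemize}

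If $\ell<s$, then by $(*)$ we can extend $\uu$ to a union of $s$ Frankl families of size at least $|\uu|+\frac12(s-\ell)\AK>|\ff|$. This is impossible. So $\ell=s$, and $|\ff|\le|\uu|-\frac34|\uu\setminus\ff|$. Since $\ff$ is a largest family, we get $\uu\setminus\ff=\emptyset$ and $\ff=\uu$.

Let us prove (i). Here $t>r$, so the centre of a largest Frankl family has more than $r$ elements, and at most $k+r$. Take $s$ centres of this size that consist of a common part and $s$ pairwise disjoint $(r+1)$-sets. They fit into $[n]$, because $k+r+(s-1)(r+1)\le n/2+3sr\le n$. Their pairwise distances are $2r+2$, so the corresponding Frankl families are pairwise disjoint. Hence $|\ff|=s\cdot\AK$, and all $s$ families in $\uu$ have size $\AK$.

Part (ii) is the observation of \cite{FK2} that disjoint centres are best, and we include the argument. Here $t\le r$, so each centre has at most $3r$ elements. If some $u$ lies in two centres, take $u'$ that lies in none, and replace $u$ by $u'$ in one centre. Let $\aaa$ be the affected Frankl family, and let $\aaa'$ be the union of the others. Before the change, both were closed under replacing $u'$ by $u$. So on each pair $\{S\cup\{u\},S\cup\{u'\}\}$ one of them contained the other, and the change cannot increase $|\aaa\cap\aaa'|$. Thus the union does not shrink. After finitely many steps the centres are pairwise disjoint.

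It remains to show that only two consecutive collections $\aaaa_i$ are used. Let $f_i$ be the size of a family from $\aaaa_i$. Compare the families with centres $[t+2i]$ and $[t+2i+2]$. Counting the sets that lie in exactly one of them, for $0\le i<r$ we get $f_{i+1}-f_i=b_i(\rho_i-1)$, where
$$b_i=\binom{t+2i}i\binom{n-t-2i-2}{r-i}>0,\qquad\rho_i=\frac{t+i}{i+1}\cdot\frac{r-i}{n-k-i-1}.$$
The first factor of $\rho_i$ is non-increasing in $i$, and the second is strictly decreasing. So the sequence $f_i$ is unimodal, and it attains its maximum at one index or at two consecutive indices. This settles the case $k<2t$.

Let $k\ge2t$. Then $k\le 2r$, and
$$\frac{f_i}{\binom nk}\le\binom{t+2i}{t+i}\Big(\frac kn\Big)^{t+i}\le\Big(\frac{4k}n\Big)^t\le\Big(\frac8{Cs}\Big)^t.$$
Hence $\beta\le(8/C)^t<1/(8t)$. By $(*)$ and the extremality of $\ff$, each of the $s$ families in $\uu$ has size at least $(1-\beta)\AK$. Suppose that two of their indices differ by at least $2$. By unimodality, $f_i,f_{i+1},f_{i+2}\ge(1-\beta)\AK$ for some $i$.

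For $l\in\{i,i+1\}$ and $|X|=t+2l$, the number $b_l$ counts the sets from $\s(X,r)$ that avoid two given elements outside $X$. These make up at least a $0.9$-fraction of $\s(X,r)$, and $|\s(X,r)|\ge f_l-v/10$ by \eqref{eqsizes}. So $b_l\ge\AK/2$, and therefore $|\rho_l-1|\le2\beta$. In particular, $\rho_{i+1}/\rho_i\ge1-4\beta$.

On the other hand, the second factor of $\rho_i$ is at most $r/(n-3r)\le1/8$, while $\rho_i\ge1/2$. So the first factor is at least $4$, that is, $t\ge3i+4$. Then
$$\frac{\rho_{i+1}}{\rho_i}\le\frac{(t+i+1)(i+1)}{(t+i)(i+2)}=1-\frac{t-1}{(t+i)(i+2)}\le1-\frac1{2t}.$$
This gives $\beta\ge1/(8t)$, a contradiction. Theorem~\ref{thmmain} is proved.

\end{document}
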